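# A Direct Proof of the Source Coding Theorem for Integer-Dimensional Singular Random Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koliander, Pichler, Riegler, and Hlawatsch showed that the entropy of an integer-dimensional source determines, to within $1+\varepsilon$ bits, the least expected codeword length of its fine quantizations. Their proof rests on a variational formula that expresses entropy through finite partitions. We prove the full theorem without this formula and without computing the entropy of any quantization. A codeword length is first assigned to every point, and the quantization cells are then cut from the sets on which this length is constant. One estimate of the Kraft sum shows that the code exists. The construction also gives an explicit bound at every resolution.

## I. Introduction

### A. Background and Motivation

A random vector that lives on a curve or a surface has neither a probability mass function nor a Lebesgue density. It may still have a density with respect to a Hausdorff measure, and Koliander, Pichler, Riegler, and Hlawatsch [1] built a theory of entropy on this density.

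Their source coding theorem [1, Th. 53] gives this entropy its operational meaning, and we take it as the main theorem of [1]. Suppose that a source of entropy $\mathfrak h^m(\mathsf x)$ is quantized into cells of $m$-dimensional measure at most $\delta$. Then at least $\mathfrak h^m(\mathsf x)\log_2 e-\log_2\delta$ bits are needed on average to name the cell. For small $\delta$ and suitable cells, $1+\varepsilon$ further bits are enough.

Other central results of [1] have since been revisited. Vigneaux [2], [3] derived the chain rule from disintegration of measures, and Riegler, Koliander, and Bölcskei [4] obtained Shannon-type lower bounds on general spaces. For the source coding theorem, we know of no proof other than the original one.

### B. Contributions

We give a short, direct proof of both bounds in [1, Th. 53]. Besides basic integration theory, it uses Kraft's inequality and the fact that a set of finite Hausdorff measure can be cut into parts of equal measure. The original proof needs both of these as well. No result of [1] is used, and the cutting fact is proved in the Appendix.

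The proof also yields an upper bound for every $\delta>0$. From it we obtain the exact coding rate of independent and identically distributed (i.i.d.) sequences at any fixed resolution.

### C. Notation

We write $\log$ for the natural logarithm, $\operatorname{ld}$ for the binary logarithm, and $\operatorname{ld}^+ a\triangleq\max\{\operatorname{ld}a,0\}$. Random variables are set in sans serif type. The symbol $\mathscr H^m$ stands for $m$-dimensional Hausdorff measure, and $\mathscr H^m|_{\mathcal E}$ for its restriction to a set $\mathcal E$. "Measurable" means $\mathscr H^m$-measurable unless another measure is specified.

### D. Organization of the Paper

Section II compares the original argument with the new one. Section III fixes the setting and states the two tools. Section IV contains the theorem, its proof, and the application to sequences. Section V concludes.

## II. Previous Work and Motivation

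### A. Choosing the Cells First

The upper bound is obtained in [1, Lem. 52 and Apps. I and J] as follows.

1. A formula of Csiszár [5], a version of the Gelfand–Yaglom–Perez theorem [6, Lem. 5.2.3], represents $\mathfrak h^m(\mathsf x)$ as an infimum over finite partitions. A nearly optimal partition is selected.
2. Each of its cells is divided into equal parts. For small $\delta$, all non-null parts are shown to have measure close to $\delta$.
3. A refinement lemma, based on the log sum inequality, bounds the entropy of the resulting quantization.
4. The discrete source coding theorem converts this entropy into a codeword length.

The lower bound in [1] is deduced from the same formula. That formula is imported without proof, and it contains the passage from a density to a finite partition. Quoting a limit theorem for the entropy of fine quantizations, in the tradition of Rényi [7] and Csiszár [5], would likewise only move this work elsewhere.

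### B. Choosing the Lengths First

The argument above discretizes twice. Step 1 approximates the density to high accuracy, and Step 4 rounds logarithms to integers. The second discretization alone is enough if it is done first:

1. Give each point $x$ an integer length close to $-\operatorname{ld}(\delta\theta(x))$, where $\theta$ is the density.
2. Cut each set of constant length into cells of measure at most $\delta$.
3. Check Kraft's inequality.

Cutting wastes at most one cell for each length $k$, and that cell adds $2^{-k}$ to the Kraft sum. The total waste is therefore bounded by a geometric series, however many lengths occur.

The ingredients have clear precedents. Rounded logarithmic lengths are due to Shannon [8], and our lower bound adapts the textbook converse [9, Ch. 5]. Level sets of a density appear, with vanishing spacing, in the usual proof of the Gelfand–Yaglom–Perez theorem [6]. In a different problem on finite alphabets, Bunte and Lapidoth [10] also prescribe a pointwise target and then build a partition from a Kraft-type condition. The contribution here is to combine these ideas into a direct proof of [1, Th. 53].

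## III. Rectifiable Sources and Their Quantizations

### A. Definitions

Let $1\le m\le M$. A measurable set $\mathcal E\subseteq\mathbb R^M$ is *$m$-rectifiable* if, up to an $\mathscr H^m$-null set, it is covered by countably many Lipschitz images of bounded subsets of $\mathbb R^m$. We fix such a set and put

$$
\nu\triangleq\mathscr H^m|_{\mathcal E},\qquad V\triangleq\nu(\mathcal E).
$$

As in [1, Th. 53], we assume $V<\infty$.

**Definition 1** ([1, Defs. 11 and 18]). A random variable $\mathsf x$ on $\mathbb R^M$ is *$m$-rectifiable on $\mathcal E$* if its distribution has a density $\theta\colon\mathcal E\to[0,\infty)$ with respect to $\nu$. Its *$m$-dimensional entropy* is

$$
\mathfrak h^m(\mathsf x)\triangleq-\mathbb E[\log\theta(\mathsf x)].
$$

Since $\int\theta\,d\nu=1$, we have $V>0$. Also, $\theta(\mathsf x)>0$ almost surely. The inequality $-a\log a\le 1/e$ shows that the positive part of $-\log\theta(\mathsf x)$ has expectation at most $V/e$. Hence $\mathfrak h^m(\mathsf x)$ exists in $[-\infty,\infty)$, and it is finite exactly when $\log\theta(\mathsf x)$ is integrable.

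**Definition 2** ([1, Sec. IX]). An *$(m,\delta)$-partition* is a finite measurable partition $\mathfrak Q=\{\mathcal A_1,\dots,\mathcal A_N\}$ of $\mathcal E$ with $\nu(\mathcal A_i)\le\delta$ for all $i$. The index of the cell containing $\mathsf x$ is written $[\mathsf x]_{\mathfrak Q}$. The least expected length of a binary prefix-free code for this index is written $L^*([\mathsf x]_{\mathfrak Q})$.

The proofs below are valid whether or not cells of probability zero are required to have codewords.

### B. Two Elementary Tools

**Lemma 3** (Kraft's inequality [9, Th. 5.2.1]). A binary prefix-free code with integer codeword lengths $\ell_1,\dots,\ell_N$ exists if and only if $\sum_i2^{-\ell_i}\le1$.

The second tool is a special case of Sierpiński's theorem on nonatomic measures [11].

**Lemma 4.** For every measurable $\mathcal B\subseteq\mathcal E$ and every integer $n\ge1$, there is a partition of $\mathcal B$ into $n$ measurable sets of measure $\nu(\mathcal B)/n$.

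*Proof:* See the Appendix. ∎

## IV. Bounds on the Expected Codeword Length

### A. A Single Random Variable

**Theorem 5** ([1, Th. 53]). Let $\mathsf x$ be $m$-rectifiable on $\mathcal E$, where $m\ge1$ and $\mathscr H^m(\mathcal E)<\infty$, and let $\mathfrak h^m(\mathsf x)>-\infty$.

1. For every $\delta>0$, every $(m,\delta)$-partition $\mathfrak Q$ satisfies

$$
L^*([\mathsf x]_{\mathfrak Q})\ge\mathfrak h^m(\mathsf x)\operatorname{ld}e-\operatorname{ld}\delta. \tag{1}
$$

2. For every $\varepsilon>0$ there is a $\delta_\varepsilon>0$ such that, whenever $0<\delta<\delta_\varepsilon$, some $(m,\delta)$-partition $\mathfrak Q$ satisfies

$$
L^*([\mathsf x]_{\mathfrak Q})<\mathfrak h^m(\mathsf x)\operatorname{ld}e-\operatorname{ld}\delta+1+\varepsilon. \tag{2}
$$

The condition $\mathfrak h^m(\mathsf x)>-\infty$ is implicit in [1]. If it fails, (1) is trivial and (2) is impossible.

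*Proof of the lower bound (1):* Take any prefix-free code for $[\mathsf x]_{\mathfrak Q}$. Let $i$ range over the cells of positive probability, let $\ell_i$ be their codeword lengths, and put $\ell(x)\triangleq\ell_i$ on $\mathcal A_i$. By Lemma 3,

$$
\mathbb E\bigg[\frac{2^{-\ell(\mathsf x)}}{\theta(\mathsf x)}\bigg]
=\sum_i2^{-\ell_i}\,\nu(\mathcal A_i\cap\{\theta>0\})\le\delta .
$$

Jensen's inequality gives $-\mathbb E[\ell(\mathsf x)]+\mathfrak h^m(\mathsf x)\operatorname{ld}e\le\operatorname{ld}\delta$, which proves (1).

*Proof of the upper bound (2):* Let $\delta,t>0$. For $x\in\mathcal E$, define

$$
q(x)\triangleq\min\bigg\{\delta\theta(x)+\frac{\delta t}{V},\;t\bigg\},
\qquad
\ell(x)\triangleq\bigg\lceil\operatorname{ld}\frac{1+3t}{q(x)}\bigg\rceil .
$$

Because $0<\min\{\delta t/V,t\}\le q\le t$, the values of $\ell$ form a finite set $\mathcal K$ of positive integers.

For each $k\in\mathcal K$, use Lemma 4 to cut $\mathcal B_k\triangleq\{x\in\mathcal E:\ell(x)=k\}$ into $n_k\triangleq\lfloor\nu(\mathcal B_k)/\delta\rfloor+1$ cells of equal measure. Together these cells form an $(m,\delta)$-partition $\mathfrak Q$. Assign the length $k$ to every cell in $\mathcal B_k$. The Kraft sum is then

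$$
\begin{aligned}
\sum_{k\in\mathcal K}n_k2^{-k}
&\overset{(a)}{\le}\frac1\delta\int2^{-\ell}\,d\nu+\sum_{k\in\mathcal K}2^{-k}\\
&\overset{(b)}{\le}\frac1\delta\int2^{-\ell}\,d\nu+2\max_{x\in\mathcal E}2^{-\ell(x)}\\
&\overset{(c)}{\le}\frac{1+t}{1+3t}+\frac{2t}{1+3t}=1 .
\end{aligned}
$$

Here $(a)$ uses $n_k\le\nu(\mathcal B_k)/\delta+1$, and $(b)$ sums a geometric series. Step $(c)$ uses $2^{-\ell}\le q/(1+3t)$ together with $\int q\,d\nu\le\delta(1+t)$ and $q\le t$.

By Lemma 3, a prefix-free code with these lengths exists. Its expected length is $\mathbb E[\ell(\mathsf x)]$. Since $\lceil a\rceil<a+1$ and $q\ge\min\{\delta\theta,t\}$, we obtain

$$
\begin{aligned}
L^*([\mathsf x]_{\mathfrak Q})
&<-\mathbb E\big[\operatorname{ld}\min\{\delta\theta(\mathsf x),t\}\big]+1+\operatorname{ld}(1+3t)\\
&=\mathfrak h^m(\mathsf x)\operatorname{ld}e-\operatorname{ld}\delta+1+\operatorname{ld}(1+3t)
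+\mathbb E\bigg[\operatorname{ld}^+\frac{\delta\theta(\mathsf x)}{t}\bigg].
\end{aligned}\tag{3}
$$

Now fix $t$ so that $\operatorname{ld}(1+3t)=\varepsilon/2$. As $\delta\to0$, the last integrand tends to zero pointwise. For $\delta\le t$ it is bounded by the integrable function $\operatorname{ld}^+\theta(\mathsf x)$. By dominated convergence, its expectation is below $\varepsilon/2$ for all sufficiently small $\delta$. This proves (2). ∎

**Remark 6.** Inequality (3) holds for all $\delta,t>0$. If $\theta\le C$, the choice $t=C\delta$ removes its last term. Thus (2) holds with the explicit threshold $\delta_\varepsilon=(2^\varepsilon-1)/(3C)$.

**Remark 7.** The proofs of Theorem 5 and Lemma 4 use only that $\nu$ is a finite Borel measure on a Euclidean space with no point masses. Hence (1)–(3) hold for any such reference measure, with entropy and cell size both taken with respect to it.

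**Remark 8.** For finite entropy, the Jensen step behind (1) also gives the Shannon lower bound [1, Th. 55]. This is the classical argument (cf. [12]), and we claim no novelty for it. Let $d\ge0$ be a distortion function, let $s\ge0$, and put $\gamma(s)\triangleq\sup_y\int e^{-sd(x,y)}\,d\nu(x)$. Suppose that $\mathbb E[d(\mathsf x,\mathsf y)]\le D$ and $I(\mathsf x;\mathsf y)<\infty$. If $r$ is the density of the joint distribution with respect to the product of its marginals, then

$$
\mathbb E\bigg[\frac{e^{-sd(\mathsf x,\mathsf y)}}{\theta(\mathsf x)\,r(\mathsf x,\mathsf y)}\bigg]\le\gamma(s).
$$

Jensen's inequality yields $I(\mathsf x;\mathsf y)=\mathbb E[\log r(\mathsf x,\mathsf y)]\ge\mathfrak h^m(\mathsf x)-sD-\log\gamma(s)$.

### B. Sequences of Random Variables

In [1, Cor. 54], the block length $n$ is fixed first, and $\delta$ must then lie below a threshold that may depend on $n$. Inequality (3) allows $n$ to grow while $\delta$ stays fixed.

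Let $\mathsf x_{1:n}$ consist of $n$ independent copies of $\mathsf x$. Let $\Lambda_n(\delta)$ be the infimum of $L^*([\mathsf x_{1:n}]_{\mathfrak Q})$ over all finite measurable partitions of $\mathcal E^n$ whose cells have $\nu^{\otimes n}$-measure at most $\delta^n$. When $\mathcal E$ is a support in the sense of [1], this product measure equals $\mathscr H^{nm}|_{\mathcal E^n}$ [1, Lem. 27], so these are the partitions considered there.

**Corollary 9.** Under the assumptions of Theorem 5, every $\delta>0$ satisfies

$$
\lim_{n\to\infty}\frac{\Lambda_n(\delta)}{n}=\max\big\{\mathfrak h^m(\mathsf x)\operatorname{ld}e-\operatorname{ld}\delta,\;0\big\}.
$$

*Proof:* Put $R\triangleq\mathfrak h^m(\mathsf x)\operatorname{ld}e-\operatorname{ld}\delta$ and $\mathsf s_n\triangleq-\sum_{i=1}^n\operatorname{ld}(\delta\theta(\mathsf x_i))$. By Remark 7, we may apply (1), and the first line of (3) with $t=1$, to $\nu^{\otimes n}$ at resolution $\delta^n$. Since lengths are nonnegative, this gives

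$$
\max\{nR,0\}\le\Lambda_n(\delta)<\mathbb E[\max\{\mathsf s_n,0\}]+3 .
$$

The summands of $\mathsf s_n$ are i.i.d. and integrable, so $\mathsf s_n/n\to R$ in $L^1$ by the law of large numbers. Dividing by $n$ proves the claim. ∎

This rate is the continuous counterpart of the tradeoff between rate and list size for discrete sources (see, e.g., [13]).

## V. Conclusion

The source coding theorem of [1] follows from Shannon's choice of codeword lengths, applied to points before any cells are formed. The variational formula for entropy, the refinement lemma, and the lower estimate on cell sizes are all replaced by one Kraft sum and one use of dominated convergence.

## Appendix: Proof of Lemma 4

We may assume $\nu(\mathcal B)>0$, since otherwise $\mathcal B$ and $n-1$ empty sets will do. We cut $\mathcal B$ by parallel hyperplanes.

Since $m\ge1$, single points are $\nu$-null. Hence $x\ne y$ for $(\nu\otimes\nu)$-almost every pair $(x,y)$. For each such pair, the set $\{u\in\mathbb R^M:u^{\mathsf T}x=u^{\mathsf T}y\}$ is Lebesgue-null. By Fubini's theorem, some $u$ therefore satisfies

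$$
(\nu\otimes\nu)\big(\{(x,y):u^{\mathsf T}x=u^{\mathsf T}y\}\big)=0 .
$$

For every $r\in\mathbb R$, this null set contains the Cartesian square of $\{x:u^{\mathsf T}x=r\}$. Thus each of these hyperplanes is $\nu$-null.

It follows that $F(r)\triangleq\nu(\{x\in\mathcal B:u^{\mathsf T}x\le r\})$ is continuous and nondecreasing, with limits $0$ at $-\infty$ and $\nu(\mathcal B)$ at $+\infty$. Choose $r_1<\dots<r_{n-1}$ with $F(r_j)=j\nu(\mathcal B)/n$, and set $r_0=-\infty$ and $r_n=\infty$. The sets

$$
\{x\in\mathcal B:r_{j-1}<u^{\mathsf T}x\le r_j\},\qquad j=1,\dots,n,
$$

form the required partition. ∎
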